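\documentclass[11pt]{amsart}

\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\mathrm{div}}

\numberwithin{equation}{section}

\begin{document}

\title[]{Sharp Sobolev estimates for total variation minimizers on nonconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the minimizer of the Rudin--Osher--Fatemi functional inherits the $W^{1,p}$ regularity of the datum, $1<p<\infty$, without any convexity assumption on the domain. This holds in the interior of every bounded open set, and up to a Lipschitz boundary when the negative part of its curvature belongs to $L^{2p-1}$. The exponent $2p-1$ is optimal for every $p\geq2$. For $p<2$ and bounded data the result holds on all planar Lipschitz domains and, in higher dimension, near reentrant corners and edges.
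\end{abstract}

\maketitle

\section{Introduction}

It is a classical fact that, on a bounded convex set $\Omega\subset\R^N$, the solution of $u-\lambda\Delta u=f$ with homogeneous Neumann conditions satisfies $\|Du\|_{L^p}\leq\|Df\|_{L^p}$. If one only wants $u$ to be as regular as $f$, then convexity can be traded for smoothness of the boundary, because the linear equation gains derivatives.

Here we investigate the same question for the $1$-Laplacian, where no such gain is available. Given $\lambda>0$ and $f\in L^2(\Omega)$, we consider the unique minimizer $u\in BV(\Omega)\cap L^2(\Omega)$ of the denoising functional of Rudin, Osher and Fatemi \cite{ROF}
\begin{equation}\label{rof}
E(v)=\lambda\,|Dv|(\Omega)+\frac12\int_\Omega (v-f)^2\,dx,
\end{equation}
which formally solves the Neumann problem for
\[
u-\lambda\,\dv\Big(\frac{Du}{|Du|}\Big)=f\quad\text{ in }\Omega.
\]
Let $\Omega$ be a bounded Lipschitz domain and let $\kappa$ be the negative part of the least principal curvature of $\partial\Omega$, so that $\kappa=0$ for convex sets. We show that
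\begin{equation}\label{res1}
1<p<\infty,\quad \kappa\in L^{2p-1}(\partial\Omega),\quad f\in W^{1,p}(\Omega)\implies u\in W^{1,p}(\Omega),
\end{equation}
and, with no condition on the curvature,
\begin{equation}\label{res2}
1<p<2,\quad N=2,\quad f\in W^{1,p}(\Omega)\cap L^\infty(\Omega)\implies u\in W^{1,p}(\Omega).
\end{equation}
Both statements are local, and \eqref{res2} has counterparts in every dimension. Both are also sharp: for each $p\geq2$ and $q<2p-1$ we construct a planar domain with $\kappa\in L^q(\partial\Omega)$ and a continuous datum $f\in W^{1,p}(\Omega)$ whose minimizer is not in $W^{1,p}(\Omega)$. In the plane, therefore, the condition required on a Lipschitz boundary jumps at $p=2$ from none at all to $\kappa\in L^3$.

The problem goes back to Brezis \cite{Brezis}, who proved that $H^1$ regularity is inherited when $N=1$ and asked what survives in higher dimension. Caselles, Chambolle and Novaga had shown that no new jumps are created \cite{CCN1} and, for $N\leq7$, that H\"older continuity is preserved locally, and globally on convex domains \cite{CCN2}; see also \cite{Mercier}. The closest work to ours is by Porretta \cite{Porretta}. He obtained local and global Lipschitz estimates in every dimension and on every smooth domain, together with $W^{1,p}$ estimates for $p\geq2$ when the domain is convex. Convexity is also assumed in the $W^{1,1}$ result of {\L}asica and Rybka \cite{LR}. To our knowledge, the case of Sobolev data on nonconvex domains has remained open, even for smooth boundaries.

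On $C^2$ domains our bound takes the form
\[
\|Du\|_{L^p(\Omega)}\leq\|Df\|_{L^p(\Omega)}+C\lambda .
\]
Since the constant in front of the datum is one, it can be iterated, and it yields the same regularity for the total variation flow.

\smallskip

The proofs use the integral Bernstein method \cite{Lions}. We regularize the length of the gradient as $w=\sqrt{\eps^2+|Du|^2}$, set $z=Du/w$, and test the equation with $\dv(\varphi z)$. Test functions of this form, supported on super-level sets of the gradient, appear in \cite{CG,CGL}, the latter for quasilinear Neumann problems on convex domains. For $\lambda=1$ the outcome is the weak form of
\[
w-\dv\Big(\frac{(I-z\otimes z)Dw}{w}\Big)\leq|Df|+\eps\quad\text{ in }\Omega,\qquad \partial_\nu w\leq\kappa\, w\quad\text{ on }\partial\Omega,
\]
an inequality familiar from the theory of minimal graphs \cite{BDM,LU}. The diffusion is homogeneous of degree zero in $w$, so the term $w$ is coercive enough to absorb localization errors. It also absorbs the boundary integral, through a trace inequality of the kind used in capillarity \cite{Uraltseva,Gerhardt}, and this gives \eqref{res1}.

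When the curvature is not controlled, we avoid the boundary altogether by integrating over a one-parameter family of super-level sets whose height blows up on $\partial\Omega$. The difficulty is that only derivatives along the level sets of $u$ are estimated, and these level sets could in principle run parallel to the boundary. We exclude this by a Hardy inequality on the level sets, which comes from a potential of the field $z$, see Lemma \ref{hardy}.

\medskip
\textit{Plan of the paper}. Section \ref{s_curv} contains the interior estimate and the proof of \eqref{res1}. Section \ref{s_lip} deals with Lipschitz boundaries in the range $p<2$, and relies on Lemmas \ref{approx} and \ref{bochner}. The counterexample is built in Section \ref{s_ex}, which can be read independently. Section \ref{s_fin} collects some consequences and open questions.

\section{Gradient estimates for $p>1$ and curvature in $L^{2p-1}$}\label{s_curv}

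Throughout the paper $\Omega\subset\R^N$, $N\geq2$, is a bounded open set, $f\in L^2(\Omega)$ and $u$ is the minimizer of \eqref{rof}. We write $x=(x',x_N)$. Near the boundary we work, after a rigid motion, in a cylinder $U=B'\times(-T,T)$, where $B'$ is a ball of $\R^{N-1}$, and we suppose that
\begin{equation}\tag{G}\label{G}
\Omega\cap U=\{x\in U:\ x_N>h(x')\},\qquad |h|\leq T/2,\quad |Dh|\leq L,
\end{equation}
for a Lipschitz function $h$ on $B'$. In this section we also require that, for some function $\kappa\geq0$,
\begin{equation}\tag{K}\label{K}
D^2h\geq-\kappa\, I\quad\text{ in the sense of distributions in }B'.
\end{equation}
A convex domain satisfies \eqref{K} with $\kappa=0$, and a $C^2$ domain with $\kappa$ constant.

\begin{thm}\label{main1}
Let $1<p<\infty$, assume \eqref{G} and \eqref{K}, and let $f\in W^{1,p}(\Omega\cap U)$. Let $0\leq\eta\leq1$ be Lipschitz with compact support in $U$. If $\kappa\in L^{2p-1}(B')$, then $u\in W^{1,p}(\Omega\cap U')$ for every $U'\Subset U$, and
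\begin{equation}\label{est1}
\int_\Omega\eta^{2p}|Du|^p\,dx\leq C\int_\Omega\eta^{2p}|Df|^p\,dx+C\lambda^p\Big(\int_\Omega|D\eta|^{2p}\,dx+\int_{B'}\kappa^{2p-1}\,dx'\Big).
\end{equation}
If $\kappa$ is constant, then
\begin{equation}\label{est2}
\|\eta^2Du\|_{L^p(\Omega)}\leq\|\eta^2Df\|_{L^p(\Omega)}+C\lambda\,\big\||D\eta|^2+\kappa^2\eta^2\big\|_{L^p(\Omega)}.
\end{equation}
Here $C$ depends only on $N,p,L$. The same conclusions hold, with $\kappa=0$ and $C=C(N,p)$, when $U$ is any open subset of $\Omega$.
\end{thm}

\begin{cor}\label{global}
Suppose that \eqref{G} and \eqref{K} hold with constant $\kappa$ near every point of $\partial\Omega$, as is the case if $\Omega$ is of class $C^2$. If $f\in W^{1,p}(\Omega)$, $1<p<\infty$, then $u\in W^{1,p}(\Omega)$ and
\[
\|Du\|_{L^p(\Omega)}\leq\|Df\|_{L^p(\Omega)}+C(p,\Omega)\lambda.
\]
\end{cor}

\begin{proof}
Cover $\overline\Omega$ by finitely many sets $U_i$ as in Theorem \ref{main1} and choose cut-off functions with $\sum_i\eta_i^{2p}=1$ in $\Omega$. Then apply \eqref{est2} to each $\eta_i$ and use the triangle inequality in $\ell^p$.
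\end{proof}

\begin{rem}
The same covering argument, applied to \eqref{est1}, gives \eqref{res1}.
\end{rem}

Since $u/\lambda$ is the minimizer corresponding to the datum $f/\lambda$ and to the parameter $1$, we take $\lambda=1$ in all the proofs.

We need smooth approximations of $u$. We recall from \cite{Uraltseva,Gerhardt} that the capillarity problem
\[
\dv\frac{Dv}{\sqrt{1+|Dv|^2}}=H(x,v)\ \text{ in }\Omega,\qquad\partial_\nu v=0\ \text{ on }\partial\Omega,
\]
has a solution that is smooth up to the boundary if $\Omega$ and $H$ are smooth and $\partial_vH$ is bounded below by a positive constant. Here $\nu$ is the outer normal. Taking $v=u/\eps$, we see that for $\Omega$ and $f$ smooth and $0<\eps\leq1$ the problem
\begin{equation}\label{pb}
\begin{cases}
u-\dv\,\dfrac{Du}{\sqrt{\eps^2+|Du|^2}}=f&\text{ in }\Omega,\\
\partial_\nu u=0&\text{ on }\partial\Omega,
\end{cases}
\end{equation}
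has a solution in $C^\infty(\overline\Omega)$. By convexity it is the unique minimizer of $\int_\Omega\sqrt{\eps^2+|Dv|^2}+\frac12(v-f)^2$. Comparing it with its truncations and with $v=0$, we get
\begin{equation}\label{basic}
\|u\|_{L^\infty}\leq\|f\|_{L^\infty},\qquad\int_\Omega\sqrt{\eps^2+|Du|^2}\,dx\leq|\Omega|+\tfrac12\|f\|^2_{L^2}.
\end{equation}

\begin{lemma}\label{approx}
Assume \eqref{G}, let $f\in W^{1,p}(\Omega\cap U)$ and let $U'=B''\times(-T',T')\Subset U$, with $T'>T/2$. There exist smooth open sets $\Omega_j\Subset\Omega$, eventually containing any compact subset of $\Omega$, and $f_j\in C^\infty(\overline\Omega_j)$, such that
\begin{itemize}
\item[(i)] $\Omega_j\cap U'=\{x\in U':x_N>h_j(x')\}$, where $h_j\geq h$ is a mollification of $h$ plus a constant, and $h_j\to h$ uniformly;
\item[(ii)] $\|f_j-f\|_{L^2(\Omega_j)}+\|Df_j-Df\|_{L^p(\Omega_j\cap U')}\to0$ and $\|f_j\|_{L^\infty}\leq\|f\|_{L^\infty}$;
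\item[(iii)] the solutions $u_j$ of \eqref{pb} with data $\Omega_j$, $f_j$, $\eps=1/j$, extended by zero, converge to $u$ weakly in $L^2(\Omega)$.
\end{itemize}
If instead $U'\Subset U\subset\Omega$, the same holds without (i).
\end{lemma}

\begin{proof}
Let $\tilde h_j$ be the mollification of $h$ at scale $1/j$ plus $(L+1)/j$, so that $\tilde h_j>h$. Take $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ on $U'$, and $\theta_j\in C^\infty_c(\Omega;[0,1])$ equal to $1$ on an exhausting sequence of compact sets. For large $j$ the function
\[
g_j=\chi\,(x_N-\tilde h_j)+(1-\chi)(2\theta_j-1)
\]
is smooth on $\R^N$ and negative outside $\Omega$. We set $\Omega_j=\{g_j>t_j\}$, where $t_j\in(0,1/j)$ is a regular value. In the interior case we take $\chi=0$. This gives (i), and (ii) holds for a sufficiently fine mollification $f_j$ of $f$.

By minimality, for every $v\in C^\infty(\Omega)\cap W^{1,1}(\Omega)\cap L^2(\Omega)$ we have
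\[
\limsup_{j\to\infty}\int_{\Omega_j}\Big(|Du_j|+\frac12(u_j-f_j)^2\Big)dx\leq E(v).
\]
Thus $u_j$ is bounded in $L^2$, and lower semicontinuity on open sets compactly contained in $\Omega$ shows that any weak limit point $\bar u$ satisfies $E(\bar u)\leq E(v)$. Such functions $v$ are dense in energy, by the construction in \cite[Theorem 3.9]{AFP}, which also converges in $L^2$. Hence $\bar u=u$.
\end{proof}

Mollification preserves the Lipschitz constant and condition \eqref{K}, with no increase in the norms of $\kappa$. By weak lower semicontinuity it is therefore enough to prove \eqref{est1} and \eqref{est2} for the approximations, up to errors that vanish with $\eps$. We choose $U'$ containing the support of $\eta$, rename it $U$, and omit the index $j$. In the lemmas and proofs of this section and the next, $\Omega$, $h$, $f$ are thus smooth and $u$ solves \eqref{pb}. Integrals with no specified domain are over $\Omega\cap U$, and a \emph{test function} is a nonnegative Lipschitz function on $\overline\Omega\cap U$ vanishing outside a compact subset of $U$. We set
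\[
w=\sqrt{\eps^2+|Du|^2},\qquad z=\frac{Du}{w},\qquad P=I-z\otimes z,\qquad F=|Df|+\eps,
\]
and note that $\eps^2w^{-2}I\leq P\leq I$. For two functions $\varphi,\zeta$ we write
\[
\nabla\varphi\cdot\nabla\zeta=PD\varphi\cdot D\zeta,\qquad|\nabla\varphi|^2=PD\varphi\cdot D\varphi,
\]
so that $|PD\varphi|\leq|\nabla\varphi|\leq|D\varphi|$. Since $Dw=D^2u\,z$, we have
\begin{equation}\label{Dz}
Dz=\frac{PD^2u}{w},\qquad (Dz)z=\frac{PDw}{w}.
\end{equation}

We begin with the Bernstein inequality on which all the estimates rest.

\begin{lemma}\label{bochner}
For every test function $\varphi$,
\begin{equation}\label{B}
\int\Big(w+\frac{(\dv z)^2}{N}\Big)\varphi+\int\frac{\nabla w\cdot\nabla\varphi}{w}\leq\int F\varphi+\int_{\partial\Omega}\kappa\,\varphi\,dS.
\end{equation}
If $\varphi=0$ on $\partial\Omega$, then \eqref{K} is not needed.
\end{lemma}

\begin{proof}
We differentiate the equation $u-\dv z=f$ and multiply by $z$. From the identity $z\cdot D(\dv z)=\dv((Dz)z)-\mathrm{tr}\big((Dz)^2\big)$ and \eqref{Dz} we obtain
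\[
\frac{|Du|^2}{w}+\mathrm{tr}\big((Dz)^2\big)-\dv\Big(\frac{PDw}{w}\Big)=z\cdot Df\leq|Df|.
\]
Here $|Du|^2/w\geq w-\eps$. Moreover $Dz$ is similar to the symmetric matrix $P^{1/2}D^2u\,P^{1/2}/w$, whence $\mathrm{tr}((Dz)^2)\geq(\dv z)^2/N$. It remains to multiply by $\varphi$, integrate by parts and estimate the boundary term.

Let $\psi=x_N-h(x')$, so that $\nu=-D\psi/|D\psi|$. On $\partial\Omega\cap U$ we have $Du\cdot D\psi=0$. Differentiating this relation along the tangent field $Du$ gives $w\,Dw\cdot D\psi=-D^2\psi\,Du\cdot Du$. Since $P\nu=\nu$, we conclude that
\[
\frac{PDw\cdot\nu}{w}=-\frac{D^2h\,z'\cdot z'}{|D\psi|}\leq\kappa. \qedhere
\]
\end{proof}

Next we bound traces using only the quantities controlled by \eqref{B}.

\begin{lemma}\label{trace}
For every test function $G$,
\[
\int_{\partial\Omega}G\,dS\leq\sqrt{1+L^2}\int\Big(|\nabla G|+G\,\frac{|\nabla w|}{w}+G\,|\dv z|\Big).
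\]
\end{lemma}

\begin{proof}
We apply the divergence theorem to $-G\,Pe_N$. On the boundary $-Pe_N\cdot\nu=-\nu_N\geq(1+L^2)^{-1/2}$, while by \eqref{Dz}
\[
\dv(G\,Pe_N)=(PDG)_N-G\,z_N\,\dv z-G\,\frac{(PDw)_N}{w}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We set
\[
v=\eta^2w,\qquad\varphi=\eta^{2p}w^{p-1}=\eta^2v^{p-1},\qquad\mathcal D=\int\varphi\Big((\dv z)^2+\frac{|\nabla w|^2}{w^2}\Big).
\]
By Young's inequality,
\[
\frac{\nabla w\cdot\nabla\varphi}{w}\geq(p-1)\varphi\frac{|\nabla w|^2}{w^2}-2p\,\eta|D\eta|v^{p-1}\frac{|\nabla w|}{w}\geq\frac{p-1}{2}\,\varphi\frac{|\nabla w|^2}{w^2}-C|D\eta|^2v^{p-1}.
\]
Hence \eqref{B} yields, for some $c_1=c_1(N,p)>0$,
\begin{equation}\label{main}
\int v^p+c_1\mathcal D\leq\int\big(\eta^2F+C|D\eta|^2\big)v^{p-1}+\int_{\partial\Omega}\kappa\,\varphi\,dS.
\end{equation}

$\bullet$ Let $\kappa$ be constant. Lemma \ref{trace} with $G=\varphi$ and Young's inequality give
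\[
\kappa\int_{\partial\Omega}\varphi\,dS\leq C\kappa\int\Big[\varphi\Big(\frac{|\nabla w|}{w}+|\dv z|\Big)+\eta|D\eta|v^{p-1}\Big]\leq c_1\mathcal D+C\int\big(|D\eta|^2+\kappa^2\eta^2\big)v^{p-1}.
\]
We insert this in \eqref{main} and use H\"older's inequality to find
\[
\|v\|_{L^p}\leq\|\eta^2F\|_{L^p}+C\big\||D\eta|^2+\kappa^2\eta^2\big\|_{L^p},
\]
which gives \eqref{est2} in the limit. In the interior case there is no boundary term to estimate.

\medskip

$\bullet$ Let now $\kappa\in L^{2p-1}$. We apply Lemma \ref{trace} to $G=\eta^{2p}w^{p-\frac12}=\varphi^{\frac12}v^{\frac p2}$, obtaining
\[
\int_{\partial\Omega}G\,dS\leq C\int\Big[\varphi^{\frac12}v^{\frac p2}\Big(\frac{|\nabla w|}{w}+|\dv z|\Big)+|D\eta|v^{p-\frac12}\Big]\leq C\Big(\mathcal D+\int v^p+\int|D\eta|^{2p}\Big).
\]
The exponent conjugate to $\frac{2p-1}{2p-2}$ is $2p-1$, so that $\kappa\varphi\leq\delta G+C_\delta\kappa^{2p-1}$ for every $\delta>0$. For $\delta$ small the contribution of $\delta G$ is absorbed by the left-hand side of \eqref{main}, and Young's inequality leads to
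\[
\int v^p\leq C\int\big(\eta^{2p}F^p+|D\eta|^{2p}\big)+C\int_{B'}\kappa^{2p-1}\,dx'.
\]
This gives \eqref{est1} in the limit. The integrability of $u$ itself then follows from the Poincar\'e inequality.
\end{proof}

\section{Gradient estimates for $p<2$ on Lipschitz domains}\label{s_lip}

We now drop \eqref{K}. In dimension $N\geq3$, one of the conditions that can replace it is the opposite inequality
\begin{equation}\tag{$\widetilde{\mathrm K}$}\label{Kt}
D^2h\leq K\,I\quad\text{ in the sense of distributions in }B',
\end{equation}
for a constant $K\geq0$. This is a uniform interior ball condition, and it allows reentrant corners and edges.

\begin{thm}\label{main2}
Let $1<p<2$, assume \eqref{G}, and let $f\in L^\infty(\Omega)\cap W^{1,p}(\Omega\cap U)$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $N=2$;
\item[(b)] $h$ satisfies \eqref{Kt};
\item[(c)] $p<1+\dfrac{1}{2\sqrt{1+L^2}}$.
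\end{itemize}
Then $u\in W^{1,p}(\Omega\cap U')$ for every $U'\Subset U$, and
\[
\|Du\|_{L^p(\Omega\cap U')}\leq C\big(1+\|Df\|_{L^p(\Omega\cap U)}\big),
\]
where $C$ depends on $N,p,L,\lambda,U,U',|\Omega|,\|f\|_{L^\infty}$, and on $K$ in case (b).
\end{thm}

\begin{rem}
Case (a) gives \eqref{res2}. Case (c) covers all $p<\frac32$ on $C^1$ domains of any dimension.
\end{rem}

We work again with the approximations of Lemma \ref{approx}, which preserve \eqref{Kt}. By \eqref{basic} we have a uniform bound on $\|w\|_{L^1}$ and, in terms of the original datum,
\[
|\dv z|=|u-f|\leq\Lambda:=1+2\|f\|_{L^\infty}.
\]
Let $\psi=x_N-h(x')$. The interior estimate is already known, so we only consider cut-off functions $0\leq\eta\leq1$ such that
\begin{equation}\label{thin}
\psi\leq\tau\quad\text{ on }\mathrm{supp}\,\eta,
\end{equation}
where $\tau\leq\frac1{4\Lambda}$ will be fixed at the end. In this section $C$ depends only on $N,p,L,K,\Lambda$, and in particular not on $\tau$ or $\eta$. We write $C_\eta$ for constants that may also depend on $\eta$, $U$ and the bound on $\|w\|_{L^1}$.

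We introduce the functions
\[
A_i(x)=\int_{h(x')}^{x_N}z_i(x',s)\,ds\quad(i<N),\qquad m(x)=\int_{h(x')}^{x_N}(\dv z)(x',s)\,ds,
\]
so that $|A|\leq\psi$ and $|m|\leq\Lambda\psi$. The Neumann condition reads $z_N=z'\cdot Dh$ on the graph of $h$, and it gives
\begin{equation}\label{pot}
\partial_NA_i=z_i,\qquad\sum_{i<N}\partial_iA_i=m-z_N.
\end{equation}
This leads to the following Hardy inequality.

\begin{lemma}\label{hardy}
For every test function $G$,
\[
\int G\,\frac{|Du|^2}{w}\leq\int\psi\,|Du|\,\big(|\nabla G|+\Lambda G\big).
\]
\end{lemma}

\begin{proof}
By \eqref{pot},
\[
\frac{|Du|^2}{w}=z\cdot Du=\sum_{i<N}\big(\partial_iu\,\partial_NA_i-\partial_Nu\,\partial_iA_i\big)+m\,\partial_Nu.
\]
We multiply by $G$ and integrate by parts. There is no boundary term, because $A=0$ on $\partial\Omega$, and the second derivatives of $u$ cancel. Therefore
\[
\int G\,\frac{|Du|^2}{w}=\sum_{i<N}\int A_i\big(\partial_Nu\,\partial_iG-\partial_iu\,\partial_NG\big)+\int G\,m\,\partial_Nu.
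\]
The claim follows since, by Lagrange's identity,
\[
\sum_{i<N}\big(\partial_Nu\,\partial_iG-\partial_iu\,\partial_NG\big)^2\leq|Du|^2|DG|^2-(Du\cdot DG)^2\leq|Du|^2|\nabla G|^2. \qedhere
\]
\end{proof}

We next choose a function that plays the role of the distance from the boundary along the level sets of $u$. We set
\[
\sigma=|A_1|\ \text{ in case (a)},\qquad\sigma=\psi\ \text{ in cases (b) and (c)}.
\]
In all cases $\sigma$ is Lipschitz, $0\leq\sigma\leq\psi$, and $|D\sigma|\leq C$ on $\mathrm{supp}\,\eta$. In case (a) the last bound comes from \eqref{pot}, which becomes
\begin{equation}\label{stream}
DA_1=z^\perp+m\,e_1,\qquad z^\perp=(-z_2,z_1).
\end{equation}
Coercivity alone takes care of the region $\{w\sigma^2>1\}$.

\begin{lemma}\label{far}
In each of the cases (a), (b), (c) we have
\[
\int\eta^2w^p\leq\int\eta^2Fw^{p-1}+C\int_{\{w\sigma^2\leq1\}}\eta^2w^p+C_\eta.
\]
\end{lemma}

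\begin{proof}
We use \eqref{B} with $\varphi=\eta^2\omega$, where $\omega=\min\{w^{p-1},\sigma^2w^p\}$ vanishes on $\partial\Omega$. Almost everywhere on $\{w\sigma^2\leq1\}$,
\[
\frac{\nabla w\cdot\nabla\omega}{w}\geq p\,\omega\frac{|\nabla w|^2}{w^2}-2\sigma w^p|\nabla\sigma|\frac{|\nabla w|}{w}\geq(p-1)\,\omega\frac{|\nabla w|^2}{w^2}-Cw^p,
\]
and on the complement the same bound holds without the last term. Furthermore,
\[
2\eta|D\eta|\,\omega\frac{|\nabla w|}{w}\leq(p-1)\eta^2\omega\frac{|\nabla w|^2}{w^2}+C|D\eta|^2w^{p-1}.
\]
Since $w^{p-1}\leq1+w$, and $w\omega=w^p$ on $\{w\sigma^2>1\}$, the claim follows.
\end{proof}

To treat the remaining region in cases (a) and (b), we need two more properties of $\sigma$.

\begin{lemma}\label{sigma}
Assume (a) or (b), and let $\varphi,\zeta$ be test functions supported in $\mathrm{supp}\,\eta$, with $\varphi=0$ on $\{\sigma=0\}$. Then
\begin{align}
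\int w\,\nabla\sigma\cdot\nabla\varphi&\leq C\int w\,\big(\varphi+\psi|\nabla\varphi|\big),\label{S}\\
\int_{\{w\geq4\}}w\,\zeta^2&\leq10\int w\,\big(\sigma^2|\nabla\zeta|^2+\zeta^2|\nabla\sigma|^2\big).\label{P}
\end{align}
Moreover, $\sigma>0$ almost everywhere in $\{w\geq4\}\cap\mathrm{supp}\,\eta$.
\end{lemma}

\begin{proof}
Consider case (a). From \eqref{stream} and $Pz^\perp=z^\perp$ we get $wPDA_1=(Du)^\perp+w\,m\,Pe_1$, and $(Du)^\perp$ is divergence free. Multiplying by the gradient of the Lipschitz function $\varphi\,\mathrm{sign}A_1$, which vanishes on $\partial\Omega$, and integrating, we obtain \eqref{S}. On $\{w\geq4\}\cap\mathrm{supp}\,\eta$ we have $|z|^2\geq\frac{15}{16}$, and hence
\[
|\nabla A_1|\geq|z|-\Lambda\psi\geq\tfrac12.
\]
This proves \eqref{P}. It also proves the last assertion, because $DA_1=0$ almost everywhere on $\{A_1=0\}$.

Consider case (b). By \eqref{Dz}, the divergence of the matrix field $wP$ is $-w(\dv z)z$. Thus \eqref{Kt} gives
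\[
\dv(wPD\psi)=w\,\mathrm{tr}(PD^2\psi)-w(\dv z)\,z\cdot D\psi\geq-\big(NK+\Lambda\sqrt{1+L^2}\big)w,
\]
which implies \eqref{S}. Lemma \ref{hardy} with $G=\zeta^2$, the Cauchy--Schwarz inequality and $\Lambda\psi\leq\frac14$ yield
\[
\int\zeta^2\frac{|Du|^2}{w}\leq\int w\,\psi^2\big(2|\nabla\zeta|+\Lambda\zeta\big)^2\leq8\int w\,\psi^2|\nabla\zeta|^2+\frac18\int w\,\zeta^2.
\]
Finally $w-|Du|^2/w=\eps^2/w\leq w|\nabla\psi|^2$, since $|D\psi|\geq1$, and \eqref{P} follows.
\end{proof}

We now define the super-level sets. Let $c\in(0,\frac14]$ be a constant to be fixed in the next proof. For $t>0$ we set
\[
b_t(s)=\begin{cases}c\,s(2t-s)&\text{ if }0\leq s\leq t,\\ c\,t^2&\text{ if }s\geq t,\end{cases}\qquad v_t=\Big(b_t(\sigma)-\frac1w\Big)^+,\qquad\Omega_t=\{v_t>0\}.
\]
Observe that
\begin{equation}\label{vt}
v_t\leq2c\,t\sigma,\qquad v_t\leq\min\{t^2,t\}\ \text{ on }\mathrm{supp}\,\eta,\qquad w>t^{-2}\ \text{ on }\Omega_t.
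\end{equation}
We also put $\mu(t)=\min\{t^{4-2p},t^{1-p}\}$, which is integrable on $(0,\infty)$ with respect to $dt/t$ because $1<p<2$, and
\[
\mathcal R=\int\eta^2\big(F+Fw^{p-1}+\tau^2w^p\big).
\]

\begin{lemma}\label{level}
Assume (a) or (b). If $c$ is small enough, depending on $N,L,K,\Lambda$, then
\[
I(t):=\frac1{t^2}\int_{\Omega_t}\eta^2w\,v_t^{1-p}|\nabla v_t|^2\qquad\text{satisfies}\qquad\int_0^\infty I(t)\,\frac{dt}{t}\leq C\mathcal R+C_\eta.
\]
\end{lemma}

\begin{proof}
For $\delta>0$ let $\varphi=\eta^2\big[(v_t+\delta)^{2-p}-\delta^{2-p}\big]$. Then $0\leq\varphi\leq\eta^2v_t^{2-p}$, and $\varphi$ vanishes on $\{\sigma=0\}$, hence on $\partial\Omega$. We have $b_t'(s)=2c(t-s)^+$ and
\[
\nabla b_t(\sigma)\cdot\nabla\varphi=\nabla\sigma\cdot\nabla\big(b_t'(\sigma)\varphi\big)+2c\,1_{\{\sigma<t\}}|\nabla\sigma|^2\varphi.
\]
So \eqref{S}, applied to $b_t'(\sigma)\varphi$, gives
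\[
\int w\,\nabla b_t(\sigma)\cdot\nabla\varphi\leq C_0c\,(1+t)\int w\,\varphi+Ct\int_{\{\sigma<t\}}w\,\psi|\nabla\varphi|,
\]
with $C_0$ independent of $c$. We fix $c$ so that $2C_0c\leq1$. On the other hand, \eqref{B} implies
\[
\int w\,\varphi-\int w\,\nabla(1/w)\cdot\nabla\varphi\leq\int F\varphi.
\]
Adding the two inequalities, we find
\[
\int w\,\nabla v_t\cdot\nabla\varphi\leq\int F\varphi+t\,1_{\{t>1\}}\int w\,\varphi+Ct\tau\int_{\{\sigma<t\}}w\,|\nabla\varphi|.
\]
We expand $\nabla\varphi$, absorb by Young's inequality the terms that are linear in $|\nabla v_t|$, and let $\delta\to0$. The result is
\[
t^2I(t)\leq C\int\Big(\eta^2F\,v_t^{2-p}+t\,1_{\{t>1\}}\eta^2w\,v_t^{2-p}+|D\eta|^2w\,v_t^{3-p}\Big)+Ct^2\tau^2\int_{\Omega_t\cap\{\sigma<t\}}\eta^2w\,v_t^{1-p}.
\]
By \eqref{vt} and the bound on $\|w\|_{L^1}$, this implies
\[
I(t)\leq C\min\{t^{2-2p},t^{-p}\}\int_{\{w>t^{-2}\}}\eta^2F+C_\eta\,\mu(t)+C\tau^2\int_{\Omega_t\cap\{\sigma<t\}}\eta^2w\,v_t^{1-p}.
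\]

We integrate with respect to $dt/t$ and use Tonelli's theorem. The first term contributes at most $C\int\eta^2Fw^{p-1}$, and the second at most $C_\eta$. For the third, fix a point where $\sigma>0$. For $t>\sigma$ we have
\[
v_t=2c\sigma\,(t-t_*)^+,\qquad t_*=\frac\sigma2+\frac{1}{2c\sigma w},
\]
and, since $1<p<2$,
\[
\int_{t_*}^\infty\big(2c\sigma(t-t_*)\big)^{1-p}\,\frac{dt}{t}=C\,(2c\sigma t_*)^{1-p}\leq Cw^{p-1}.
\]
Hence the third term contributes at most $C\tau^2\int\eta^2w^p$.
\end{proof}

Comparing two different levels, we can convert this into a bound on $w$.

\begin{lemma}\label{near}
Assume (a) or (b). Then
\[
\int_{\{w\sigma^2\leq1\}}\eta^2w^p\leq C\mathcal R+C_\eta.
\]
\end{lemma}

\begin{proof}
Let $\Sigma_t=\{\sigma<t,\ c\,t\sigma w>1\}$. Since $b_t(s)\geq c\,ts$ for $s\leq t$, we have $\Sigma_t\subset\Omega_t\subset\Omega_{2t}$. On $\Sigma_t$ we have $v_{2t}-v_t=2c\,t\sigma$ and $1/w=b_t(\sigma)-v_t$, so that
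\[
|\nabla\sigma|+\frac1t\,|\nabla(1/w)|\leq\frac Ct\big(|\nabla v_t|+|\nabla v_{2t}|\big),\qquad v_t\leq v_{2t}\leq t\sigma.
\]
Consider
\[
\zeta_t=\eta\,(t\sigma)^{\frac{1-p}2}\Big(1-\frac\sigma t\Big)^+\Big(1-\frac1{c\,t\sigma w}\Big)^+.
\]
It vanishes outside $\Sigma_t$, and it is Lipschitz because $w$ is bounded for the fixed smooth solution under consideration. On $\Sigma_t$,
\[
\sigma|\nabla\zeta_t|+\zeta_t|\nabla\sigma|\leq C(t\sigma)^{\frac{1-p}2}\Big[\eta\Big(|\nabla\sigma|+\frac1t|\nabla(1/w)|\Big)+\sigma|D\eta|\Big].
\]
Moreover $(t\sigma)^{1-p}\sigma^2\leq\mu(t)$ when $\sigma\leq\min\{t,1\}$. Therefore \eqref{P} gives
\begin{equation}\label{zt}
\int_{\{w\geq4\}}w\,\zeta_t^2\leq C\big(I(t)+I(2t)\big)+C_\eta\,\mu(t).
\end{equation}

Take now a point where $0<w\sigma^2\leq1$. If $2\leq c\,t\sigma w\leq4$, then $t\geq2\sigma$, and so
\[
\zeta_t^2\geq\frac{\eta^2}{16}(t\sigma)^{1-p}\geq\frac{\eta^2}{16}\Big(\frac{c\,w}{4}\Big)^{p-1}.
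\]
It follows that $\eta^2w^{p-1}\leq C\int_0^\infty\zeta_t^2\,dt/t$ at such a point. We integrate \eqref{zt} with respect to $dt/t$, apply Lemma \ref{level}, and recall that $\sigma>0$ almost everywhere in $\{w\geq4\}\cap\mathrm{supp}\,\eta$. This bounds the integral over $\{w\geq4,\ w\sigma^2\leq1\}$. The set $\{w<4\}$ contributes at most $C_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
$\bullet$ In cases (a) and (b), Lemmas \ref{far} and \ref{near} give
\[
\int\eta^2w^p\leq C\int\eta^2\big(F+Fw^{p-1}+\tau^2w^p\big)+C_\eta.
\]
As $C$ does not depend on $\tau$, we can fix $\tau$ with $C\tau^2\leq\frac12$. Young's inequality then yields
\begin{equation}\label{final}
\int\eta^2w^p\leq C\int\eta^2F^p+C_\eta.
\end{equation}

$\bullet$ In case (c) we take $\tau=\frac1{4\Lambda}$ and set $\gamma=2p-2$, so that $\gamma\sqrt{1+L^2}<1$. The function $G=\eta^2(\psi+\delta)^{-\gamma}$, $\delta>0$, satisfies
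\[
\psi|\nabla G|\leq\gamma\sqrt{1+L^2}\,G+C_\eta,\qquad\psi\,G\leq1,\qquad\int G\leq C_\eta.
\]
Since $|Du|^2/w\geq w-1$, Lemma \ref{hardy} gives
\[
\big(1-\gamma\sqrt{1+L^2}\big)\int w\,G\leq C_\eta.
\]
Letting $\delta\to0$ we obtain $\int\eta^2w\,\psi^{-\gamma}\leq C_\eta$. On $\{w\psi^2\leq1\}$ we have $w^p\leq w\,\psi^{-\gamma}$, so \eqref{final} follows again from Lemma \ref{far} and Young's inequality.

\medskip

We finally return to the original domain. We choose $\eta$ satisfying \eqref{thin} and equal to $1$ on $U'\cap\{\psi\leq\tau/2\}$. Condition \eqref{thin} also holds for the approximating domains, since $h_j\geq h$, so \eqref{final} passes to the limit by Lemma \ref{approx}. The set $U'\cap\{\psi>\tau/2\}$ is covered by the interior estimate of Theorem \ref{main1}.
\end{proof}

\section{Optimality for $p\geq2$}\label{s_ex}

We now show that neither the exponent $2p-1$ in Theorem \ref{main1}, for $p\geq2$, nor the restriction $p<2$ in Theorem \ref{main2}(a),(b) can be improved.

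\begin{thm}\label{main3}
Let $2\leq p<\infty$, $1<q<2p-1$ and $\lambda>0$. There exist a bounded Lipschitz domain $\Omega\subset\R^2$, a point $x_0\in\partial\Omega$ and a datum $f\in C(\overline\Omega)\cap W^{1,p}(\Omega)$ such that
\begin{itemize}
\item[(i)] near $x_0$, \eqref{G} holds with a concave function $h\in C^1\cap W^{2,q}$, while near every other boundary point \eqref{G} and \eqref{K} hold with constant $\kappa$;
\item[(ii)] the minimizer of \eqref{rof} does not belong to $W^{1,p}(\Omega\cap B)$ for any ball $B$ centered at $x_0$.
\end{itemize}
\end{thm}

\begin{proof}
We may take $\lambda=1$, and we identify $\R^2$ with $\mathbb C$. We write $\approx$ for two-sided bounds with constants independent of the variables and of the small number $a_0$ below. The idea is to prescribe the level lines of $u$. They fan out from the boundary, and close to it their curvature cancels the oscillation of $u$ in the expression $f=u-\dv z$.

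\medskip

$\bullet$ \emph{The level lines.} Let $\delta>0$ be given by $(1+\delta)(q-1)=2p-2$. For $|a|\leq a_0$ let
\[
\ell(a)=\big(|a|\log^2|a|\big)^{\frac1{2p-3}},\qquad\ell(0)=0.
\]
For $a_0$ small we have $\ell\leq\frac12$, $\ell^{2p-3}\geq|a|$, and
\begin{equation}\label{ell}
\int_{-a_0}^{a_0}\ell^{3-2p}\,da<\infty,\qquad\int_0^{a_1}\ell^{3-2p}\log\frac1\ell\,da=\infty\quad\text{ for all }a_1\in(0,a_0].
\end{equation}
Fix a smooth positive function $\Theta$ on $[0,\infty)$ with $\Theta(r)=1-r$ for $r\leq\frac12$ and $\Theta(r)=r$ for $r\geq1$. For $|a|\leq a_0$ and $0\leq s\leq2$ define
\[
\vartheta(a,s)=\int_0^a\ell(b)\,\Theta\Big(\frac s{\ell(b)}\Big)db,\qquad X(a,s)=\int_0^a\ell(b)^{2+\delta}\,ie^{i\vartheta(b,0)}\,db+\int_0^se^{i\vartheta(a,r)}\,dr.
\]
Both functions are $C^1$, and smooth for $a\neq0$. We have $\vartheta_a\approx\ell+s$, and $|\vartheta|\leq\frac14$ if $a_0$ is small. Furthermore
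\[
X_s=e^{i\vartheta},\qquad X_a=\ell^{2+\delta}\,ie^{i\vartheta(a,0)}+\int_0^s\vartheta_a(a,r)\,ie^{i\vartheta(a,r)}\,dr.
\]
Hence $X_s$ makes an angle at most $\frac14$ with $1$ and, except at $(0,0)$ where it vanishes, $X_a$ makes an angle at most $\frac14$ with $i$. An increment of $X$ in $a$ can therefore never cancel an increment in $s$, so $X$ is injective. Its Jacobian is
\[
J=X_a\cdot ie^{i\vartheta}\approx|X_a|\approx\ell^{2+\delta}+\ell s+s^2.
\]
Regarding $a$ and $s$ as functions of $x=X(a,s)$, we have
\begin{equation}\label{inv}
Da=\frac{ie^{i\vartheta}}{J},\qquad|Ds|=\frac{|X_a|}{J}\leq C,\qquad\dv(ie^{i\vartheta})=-\vartheta_s.
\end{equation}

$\bullet$ \emph{The domain.} Let $s_*(a)$ solve $s_*'=-(X_a\cdot X_s)(a,s_*)$ with $s_*(0)=1$. The right-hand side is bounded, continuous, and Lipschitz in $s$, so $\frac12<s_*<\frac32$ on $[-a_0,a_0]$ if $a_0$ is small. We set
\[
\Omega=X\big(\{|a|<a_0,\ 0<s<s_*(a)\}\big),\qquad x_0=X(0,0).
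\]
The sides $\{a=\pm a_0\}$ are smooth, with unit tangent $e^{i\vartheta}$. The sides $\{s=0\}$ and $\{s=s_*\}$, parametrized by $a$, have velocity $J\,ie^{i\vartheta}$. Thus $\Omega$ is a curvilinear quadrilateral with four right angles, and the side $\{s=s_*\}$ is $C^2$.

The side $\{s=0\}$ is $C^1$, and smooth away from $x_0$. It has speed $\ell^{2+\delta}$ and its tangent turns at rate $\ell$. Its curvature vector is then $-\ell^{-1-\delta}e^{i\vartheta}$, which points out of $\Omega$, and the integral of the $q$-th power of its curvature is
\[
\int_{-a_0}^{a_0}\ell^{2+\delta-q(1+\delta)}\,da=\int_{-a_0}^{a_0}\ell^{3-2p}\,da<\infty.
\]
Near a vertex, $\partial\Omega$ is the graph of the maximum of two $C^2$ functions, which satisfies \eqref{K} with constant $\kappa$. This proves (i).

\medskip

$\bullet$ \emph{The minimizer.} Let $g$ be smooth and nondecreasing, with $g(a)=a$ for $|a|\leq a_0/4$ and $g'(a)=0$ for $|a|\geq a_0/2$. Let $\chi\in C_c^\infty((-a_0,a_0);[0,1])$ be equal to $1$ for $|a|\leq a_0/2$. Using \eqref{inv}, we define
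\[
u=g(a),\qquad z=\chi(a)\,ie^{i\vartheta},\qquad f=u-\dv z=g(a)+\chi(a)\,\vartheta_s-\frac{\chi'(a)}{J}.
\]
Then $f\in C(\overline\Omega)$, and $u\in W^{1,1}(\Omega)$ because $|Du|\,dx=g'(a)\,da\,ds$. The field $z$ is $C^1$ on $\overline\Omega\setminus\{x_0\}$ and satisfies $|z|\leq1$, $z\cdot Du=|Du|$, and $z\cdot\nu=0$ on $\partial\Omega$. By the divergence theorem, applied outside a small disc around $x_0$, and by density, every $v\in BV(\Omega)\subset L^2(\Omega)$ satisfies
\[
|Dv|(\Omega)\geq-\int_\Omega v\,\dv z\,dx=\int_\Omega v\,(f-u)\,dx,
\]
with equality for $v=u$. Hence $E(v)-E(u)\geq\frac12\|v-u\|_{L^2}^2$, and $u$ is the minimizer.

\medskip

$\bullet$ \emph{Integrability.} The function $f$ is $C^1$ in $\Omega$ and has bounded gradient where $|a|\geq a_0/4$. For $|a|<a_0/4$ we have $f=a+\vartheta_s$, and therefore
\[
f_a=1+\Theta'\Big(\frac s{\ell(a)}\Big),\qquad f_s=\int_0^a\Theta''\Big(\frac s{\ell(b)}\Big)\frac{db}{\ell(b)}.
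\]
The first function is bounded and vanishes for $s\leq\ell/2$. In the second, the integrand vanishes unless $s\leq\ell(b)\leq2s$, which forces $|b|\leq(2s)^{2p-3}$. Thus $|f_s|\leq Cs^{2p-4}\leq C$, as $p\geq2$. By \eqref{inv} and \eqref{ell},
\[
\int_\Omega|Df|^p\,dx\leq C+C\int_{-a_0}^{a_0}\int_{\ell/2}^2s^{2-2p}\,ds\,da\leq C+C\int_{-a_0}^{a_0}\ell^{3-2p}\,da<\infty.
\]
On the other hand, $J\approx\ell s$ for $\ell^{1+\delta}\leq s\leq\ell$, and there $s^{2-p}\geq\ell^{2-p}$. Given a ball $B$ centered at $x_0$, for $a_1>0$ small we get
\[
\int_{\Omega\cap B}|Du|^p\,dx\geq\frac1C\int_0^{a_1}\int_{\ell^{1+\delta}}^{\ell}(\ell s)^{1-p}\,ds\,da\geq\frac\delta C\int_0^{a_1}\ell^{3-2p}\log\frac1\ell\,da=\infty. \qedhere
\]
\end{proof}

\section{Final remarks}\label{s_fin}

We close with two consequences and two questions that we leave unanswered.

\begin{rem}[Optimality in higher dimension]
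Extend $u$, $z$ and $f$ of Section \ref{s_ex} to $\Omega\times(0,1)^{N-2}$ as functions of the first two variables, the new components of $z$ being zero. The field $z$ still proves the minimality of $u$. Hence the exponent $2p-1$ in Theorem \ref{main1}, for $p\geq2$, and the restriction $p<2$ in Theorem \ref{main2}(b) are optimal in every dimension $N\geq2$.
\end{rem}

\begin{rem}[The total variation flow]
Let $u(t)$ be the gradient flow of the total variation in $L^2(\Omega)$, starting from $u_0\in L^2(\Omega)\cap W^{1,p}(\Omega)$. By the exponential formula \cite{BrezisBook}, $u(t)$ is the limit in $L^2$, as $n\to\infty$, of $n$ successive minimizations of \eqref{rof} with $\lambda=t/n$. For the domains of Corollary \ref{global} we obtain
\[
\|Du(t)\|_{L^p(\Omega)}\leq\|Du_0\|_{L^p(\Omega)}+C(p,\Omega)\,t,\qquad1<p<\infty.
\]
Iterating \eqref{est2} instead, we see that the flow preserves $W^{1,p}_{\mathrm{loc}}$ regularity on any open subset of any bounded open set.
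\end{rem}

\begin{rem}
For $N\geq3$ we do not know whether Theorem \ref{main2} holds on all Lipschitz domains in the full range $1<p<2$. We make no claim of optimality for the bound in case (c).
\end{rem}

\begin{rem}
The boundedness of $f$ enters Section \ref{s_lip} only through the bound on $\dv z$, that is, on the mean curvature of the level sets. We do not know whether it can be removed from Theorem \ref{main2}.
\end{rem}

\end{document}
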